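# Kink–defect scattering at every velocity: the critical velocity, the resonance windows and a random-walk law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-mode model of a sine-Gordon kink meeting a weak defect. Gomide, Guardia and Seara found its exponentially small critical velocity $v_c$ to leading order, and the exit velocity just above $v_c$. We obtain the splitting and the energy loss with a uniform relative error and no upper bound on the velocity, and we compute the next term of $v_c$. Below $v_c$ we prove the two-bounce resonance law predicted by Goodman and Haberman and construct lossless solutions with any number $N\ge2$ of bounces. We also show that the number of bounces converges in law to a hitting time of a planar random walk.

## 1. Introduction

Fei, Kivshar and Vázquez [1] approximated $u_{tt}-u_{xx}+\sin u=\varepsilon\delta(x)\sin u$ by equations for the kink position $X$ and one defect mode. In the scaling of [5] the Hamiltonian is

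$$H=\frac{Z^2}{16}-2\operatorname{sech}^2X+\frac\omega2(b^2+B^2)-2\mu\, b\tanh X\operatorname{sech}X, \tag{1}$$

with canonical pairs $(X,Z)$, $(b,B)$ and

$$\Omega=\sqrt{1-\varepsilon^2/4},\qquad \omega=\Omega/\sqrt\varepsilon,\qquad \mu=\varepsilon^{3/4}/\sqrt{2\Omega}.$$

Like [5], this paper concerns (1), not the partial differential equation.

For $v>0$, the *incoming solution* satisfies $X\to-\infty$, $Z\to v$, $(b,B)\to0$ in the past. The *outgoing solution* satisfies $X\to+\infty$, $Z\to v$, $(b,B)\to0$ in the future. Both have energy $v^2/16$. We use the following notation.

- $d(v)$ is the distance, in the $(b,B)$-plane, between the first crossing of $X=0$ by the incoming solution and the last crossing by the outgoing one.
- $N(v)\le\infty$ is the number of *bounces*, that is, of zeros of $X$ along the incoming solution.
- $v_f=\lim|Z|$ is its exit velocity, if it escapes. We call $v$ *elastic* if $v_f=v$.

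### Previous results

The best rigorous results I know of are Theorems A, C and D of Gomide, Guardia and Seara [5]. For small $v$ they give

$$d(v)=\frac{2\pi\varepsilon^{3/4}}{\sqrt\Omega}e^{-\sqrt2\omega}(1+O(\varepsilon))+O(\varepsilon^{7/4}v),\qquad v_c^2=32\pi^2\varepsilon e^{-2\sqrt2\omega}(1+O(\varepsilon)).$$

For $v/v_c-1$ small and positive they give $v_f=\sqrt{2v_cc_\varepsilon(v-v_c)}+O((v-v_c)^{3/2})$, with $c_\varepsilon=1+O(\varepsilon)$. The formula for $d$ determines its size only when $v$ is exponentially small. All these statements concern a single passage through the defect.

Goodman and Haberman [3] derived $v_c$ and the two- and three-bounce resonances below it by formal asymptotics. Goodman [4] derived a formal separatrix map for such models and suggested a route to a proof. Goodman, Holmes and Weinstein [2] applied Melnikov's method with an auxiliary small coupling parameter. They also showed that capture has measure zero in phase space. This does not decide the fate of the incoming solutions, which themselves form a null set.

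### New results

Throughout, $\varepsilon>0$ is sufficiently small. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ are absolute unless stated otherwise. Put

$$M(v)=\frac{\sinh\big(\frac{8\omega}{v}\arctan\frac{4\sqrt2}{v}\big)}{\cosh(4\pi\omega/v)},\qquad \varrho=\varepsilon^{3/2}\log\frac1\varepsilon .$$

**Theorem 1.**

(a) For every $v>0$, $\;d(v)=2\pi\varepsilon^{3/4}M(v)(1+O(\varrho))$.

(b) There is $v_c>0$ such that $N(v)=1$ if and only if $v\ge v_c$, and
$$v_c^2=32\pi^2\varepsilon\, e^{-2\sqrt{2/\varepsilon}}\Big(1-\frac{\varepsilon^{3/2}}{4\sqrt2}\log\frac1\varepsilon+O(\varepsilon^{3/2})\Big).$$

(c) For every $v\ge v_c$ the solution escapes, and
$$v^2-v_f^2=32\pi^2\varepsilon M(v)^2(1+O(\varrho)),\qquad v_f^2=(v^2-v_c^2)(1+O(\varepsilon)).$$

**Theorem 2.** There are $v_0=O(\varepsilon v_c)$ and an integer $n_0$ with the following properties.

(a) The set $\{v\in[v_0,v_c):N(v)=2\}$ is the union of an infinite sequence of disjoint compact intervals $W_{n_0}<W_{n_0+1}<\cdots$. Each $W_n$ contains exactly one elastic velocity $v_n$, and
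$$v_c^2-v_n^2=\frac{16\omega^2}{n^2}(1+O(\varepsilon)),\qquad |W_n|=\frac{32\omega^2}{\pi n^3v_n}\arcsin\Big(\frac{v_n}{2v_c}\Big)\Big(1+O\Big(\frac{\varepsilon v_c}{v_n}\Big)\Big).$$

(b) For all $n\ge n_0$ and $j\ge3$, the interval $(v_n,v_{n+1})$ contains an elastic velocity in the interior of $\{N=j\}$. It also contains a Cantor set on which $N=\infty$ and $X$ is bounded in forward time.

Elastic solutions with $N$ odd are *kinks* in the sense of [5]. Thus kinks exist for infinitely many $v<v_c$, and for no $v\ge v_c$.

For the last theorem, let $Y_n$ be the sum of $n$ independent uniform unit vectors in the plane. Let $x$ be uniform on $(0,1)$ and independent of them, and put $\mathcal N=\min\{n\ge1:|Y_n|\le x\}$.

**Theorem 3.** For every $j\ge2$ and every continuous $\varphi$,
$$\lim_{\varepsilon\to0}\frac1{v_c}\int_{\{N(v)=j\}}\varphi\Big(\frac v{v_c},\frac{v_f}{v_c}\Big)dv=\mathbb E\Big[\varphi\big(x,\sqrt{x^2-|Y_j|^2}\big);\ \mathcal N=j\Big].$$
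In particular, the proportion of two-bounce velocities in $(0,v_c)$ tends to $\frac13-\frac{4-2\sqrt3}{\pi}\approx0.163$, and the proportion that never escape tends to $0$.

Section 3 uses complex continuation and an equation for the difference of two solutions, as in [5, 6]. The new point there is uniformity in $v$. Section 4 proves a version of the formal separatrix map of [3, 4], with derivative estimates that hold up to the escape threshold. The nested intervals of Section 6 are in the spirit of [7].

## 2. Normalisation

Let $\Lambda=2+\varepsilon^2/\Omega^2$, $\nu=2\omega/\sqrt\Lambda$ and $\sigma=\varepsilon/(\Omega\sqrt\Lambda)$. Then

$$\nu=\sqrt{2/\varepsilon}\,(1+O(\varepsilon^2)),\qquad \sigma=\frac{\varepsilon}{\sqrt2}(1+O(\varepsilon^2))\asymp\nu^{-2}.$$

Let $t$ be $\sqrt\Lambda/2$ times the time of (1), so that $\dot X=Z/(4\sqrt\Lambda)$. Put

$$s=\sinh X,\quad p=\dot s,\quad q=1+s^2,\quad f=\frac sq,\quad w=-\sqrt{\frac{\omega}{2\Lambda}}\Big(b-\frac{2\mu}{\omega}f-iB\Big),$$

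and $k=c^2=H/\Lambda$, so that $v=4\sqrt\Lambda\,c$. Completing the square in (1) gives $k=\dot X^2-q^{-1}+\sigma^2q^{-2}+|w|^2$. With $E=k-|w|^2$, the system becomes

$$p^2=1+qE-\frac{\sigma^2}q,\qquad \dot w=i\nu w+\sigma f_s\,p,\qquad \dot p=Es+\frac{\sigma^2s}{q^2}+\sigma\Big(1-\frac2q\Big)\operatorname{Re}w. \tag{2}$$

It has the symmetry $\mathcal P(s,p,w)=(-s,-p,-w)$ and the time reversal $\mathcal R(s,p,w)=(s,-p,\bar w)$. While $p>0$,

$$w_s=i\Theta w+\sigma f_s,\qquad \Theta=\nu\,(1+qE-\sigma^2/q)^{-1/2}. \tag{3}$$

## 3. The splitting at every energy

Let $\theta=\arctan c$ and $T=\theta/c\le1$. Introduce a parameter $\tau$ by $s=\sinh(c\tau)/\sin\theta$, so that $s_\tau^2=1+kq$. Put $R=q/s_\tau^2$. With $u=\bar w$ on the real axis, (3) reads

$$w_\tau=i\nu\eta w+\sigma f_\tau,\quad u_\tau=-i\nu\eta u+\sigma f_\tau,\quad \eta=\big(1-\sigma^2Rq^{-2}-Rwu\big)^{-1/2}. \tag{4}$$

We have the identities

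$$q=\frac{\sinh(c\tau+i\theta)\sinh(c\tau-i\theta)}{\sin^2\theta},\qquad f=\frac c2\sum_\pm\frac1{\sinh(c\tau\pm i\theta)}.$$

Hence $f(\tau+i\pi/c)=-f(\tau)$, and $f$ has residues $\frac12$ and $-\frac12$ at $iT$ and $i(\pi/c-T)$. The residue theorem gives

$$\Delta_0:=\sigma\int_{\mathbb R}e^{-i\nu\tau}f_\tau\,d\tau=\pi\sigma\nu\,\frac{\sinh(\frac\nu c\arctan\frac1c)}{\cosh(\pi\nu/2c)}\asymp\sigma\nu g\,e^{-\nu T},\qquad g=\min(1,\nu/k). \tag{5}$$

### Uniform bounds

For $|\operatorname{Im}\tau|<T$, let $\ell$ be the distance from $\tau$ to $\{\pm iT\}$. We claim that, for all $k>0$,

$$|s_\tau|\ge1,\qquad |q|\gtrsim\ell+(1+k)\ell^2,\qquad |R|\lesssim\min(\ell+\ell^2,1/k),\qquad |f_{\tau\tau}|\lesssim\ell^{-3}. \tag{6}$$

By symmetry take $c\tau=x+iy$ with $0\le y<\theta$. Put $A_\pm=|\sinh(c\tau\pm i\theta)|$ and $A=|\cosh c\tau|$. From $A_\pm^2=\sinh^2x+\sin^2(\theta\pm y)$ and $A^2=\sinh^2x+\cos^2y$ we get

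$$c\ell+(c\ell)^3\lesssim A_-\le c\ell\cosh x,\qquad A\ge\cos\theta\cosh x,$$
$$\max(A_-,\sin\theta\cos\theta)\le A_+\le\min\big(2A,\ c(\ell+2)\cosh x\big).$$

Now $|s_\tau|=A/\cos\theta$, $|q|=A_+A_-/\sin^2\theta$ and $|f_{\tau\tau}|\le c^3(A_-^{-1}+2A_-^{-3})$. Also $|R|=A_+A_-/(kA^2)$ is at most each of $4/k$, $\ell(\ell+2)/\cos^2\theta$ and $2\ell/\sin\theta$. This proves (6).

Define a height $T_0$ and a weight $m$ as follows, with $C_0$ a large constant.

- If $k\le\nu^2$, let $T_0=T-1/\nu>0$ and $m=C_0\sigma\nu^{-1}\ell^{-2}$.
- If $k>\nu^2$, let $T_0=0$ and $m=C_0\sigma\operatorname{sech}X$.

In both cases $\Delta_0e^{\nu T_0}\asymp\sigma\nu g$. On $Q=\{\operatorname{Re}\tau\le0,\ |\operatorname{Im}\tau|\le T_0\}$, the weight $m$ increases with $\operatorname{Re}\tau$. The horizontal integrals

$$w_0=\sigma\int_{-\infty}^\tau e^{i\nu(\tau-r)}f_r\,dr,\qquad u_0=\sigma\int_{-\infty}^\tau e^{-i\nu(\tau-r)}f_r\,dr$$

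are bounded by $m$ on $Q$. In the first case this follows by one integration by parts and (6). In the second it is immediate.

Put $\gamma_1=\nu\sigma^2|R|/|q|^2$ and $\gamma_2=\nu|R|m^2$. Then $\gamma_1+\gamma_2\lesssim\nu^{-2}$ on $Q$. Along every horizontal half-line in $Q$, and along its vertical side,

$$\int\gamma_1\lesssim\nu^{-3}\log\nu,\qquad\int\gamma_2\lesssim\nu^{-3},\qquad\int(\gamma_1+\gamma_2)m\lesssim\nu^{-3}\sigma\nu g. \tag{7}$$

Indeed, (6) gives the following bounds, which we integrate using $\ell\ge1/\nu$ in the first two cases.

- If $k\le\nu$, then $\gamma_1\lesssim\nu\sigma^2/(\ell+\ell^2)$ and $\gamma_2\lesssim\sigma^2\nu^{-1}(\ell^{-3}+\ell^{-2})$.
- If $\nu\le k\le\nu^2$, then $\gamma_1+\gamma_2\lesssim\sigma^2/(k\nu\ell^4)$.
- If $k>\nu^2$, then $\gamma_1+\gamma_2\lesssim\nu\sigma^2k^{-1}\operatorname{sech}^2X$ and $d\tau=\sqrt R\,dX\le dX/c$.

On the real axis $\ell^2=\tau^2+T^2$, with $T\asymp1/(1+c)$. So (6) also gives, in all cases,

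$$\int_{-\infty}^0\nu Rm\,d\tau\lesssim\sigma/c. \tag{8}$$

**Proposition 4.** For every $c>0$ the incoming and outgoing solutions exist and are unique up to time shift. They are graphs $w^-(s)$ for $s\le0$ and $w^+(s)$ for $s\ge0$, with $|w^\pm|\le2m$. The values $\zeta^\pm=w^\pm(0)$ are $C^1$ in $c$, and satisfy $\zeta^+=-\overline{\zeta^-}$ and $|\partial_c\zeta^\pm|\lesssim\varepsilon$. The real number $\Delta=\zeta^--\zeta^+$ satisfies

$$\Delta=\Delta_0\big(1+O(\nu^{-3}\log\nu)\big),$$

and, if $k\le1$,

$$\Delta=\Delta_0\big(1-\tfrac14\nu\sigma^2\log\nu+O(\nu^{-3})\big).$$

*Proof. Existence.* Write (4) as

$$w=w_0+i\nu\int_{-\infty}^\tau e^{i\nu(\tau-r)}(\eta-1)w\,dr,\qquad u=u_0-i\nu\int_{-\infty}^\tau e^{-i\nu(\tau-r)}(\eta-1)u\,dr.$$

Consider pairs that are continuous on $Q$ and holomorphic in its interior, with $|w|,|u|\le2m$. The map $(w,u)\mapsto\nu(\eta-1)(w,u)$ has pointwise Lipschitz constant $O(\gamma_1+\gamma_2)$. By (7) and the monotonicity of $m$, the right sides define a contraction in the norm $\sup|\cdot|/m$. Its fixed point satisfies $u^-(\tau)=\overline{w^-(\bar\tau)}$ and

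$$|w^--w_0|+|u^--u_0|\lesssim\nu^{-3}\Delta_0e^{\nu T_0}. \tag{9}$$

The outgoing solution is $w^+(\tau)=-u^-(-\tau)$, $u^+(\tau)=-w^-(-\tau)$.

*Uniqueness and dependence on $c$.* Any solution of (3) vanishing at $X=-\infty$ is $O(e^X)$, because $\partial_X|w|\le\sigma|f_X|$. Take two such solutions, with energies in a compact subset of $(0,\infty)$. Near $-\infty$,

$$\partial_X|w_1-w_2|\le Ce^X(|w_1-w_2|+|k_1-k_2|),$$

where $C$ may depend on $\varepsilon$ and the compact set. Gronwall's inequality gives uniqueness and Lipschitz dependence on $k$. Dominated convergence for difference quotients then gives $C^1$ dependence, with $\partial_kw^-\to0$ at $-\infty$. Differentiating (3) at fixed $s$ yields

$$\partial_\tau|\partial_kw^-|\lesssim\nu Rm+\gamma_2|\partial_kw^-|.$$

By (8), $|\partial_k\zeta^-|\lesssim\sigma/c$. Hence $|\partial_c\zeta^\pm|\lesssim\varepsilon$.

*Splitting.* For $|y|\le T_0$ put $D(y)=(w^--w^+)(iy)$. Then $(u^--u^+)(iy)=D(-y)$. Since $w_0(\tau)+u_0(-\tau)=\Delta_0e^{i\nu\tau}$, (9) gives

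$$D(-T_0)=\Delta_0e^{\nu T_0}(1+O(\nu^{-3})).$$

If $T_0=0$ we are done. Otherwise let $\eta_0=(1-\sigma^2Rq^{-2})^{-1/2}$, which is positive and even on the imaginary segment. By (4),

$$D'(y)=-\nu\eta_0D(y)+O(\gamma_2)\big(|D(y)|+|D(-y)|\big).$$

Set $\Phi(y)=\nu\int_0^y\eta_0(ir)\,dr$, $K=\max|D(y)|e^{-\Phi(|y|)}$ and $D_*=e^{-\Phi(T_0)}D(-T_0)$. Then

$$|(e^\Phi D)'|\lesssim\gamma_2Ke^{\Phi(y)+\Phi(|y|)}.$$

For $y\le0$ the exponential equals $1$, so $e^{\Phi}D=D_*+O(\nu^{-3}K)$. For $y\ge0$, integration from $0$ gives $e^{-\Phi}|D|\le|D(0)|+O(\nu^{-3}K)$. Therefore $K\le2|D_*|$, and

$$\Delta=D(0)=\Delta_0\exp\Big(-\nu\int_0^{T_0}(\eta_0(iy)-1)\,dy\Big)(1+O(\nu^{-3})).$$

The exponent is $O(\int\gamma_1)$, which gives the first formula.

At $\tau=iT$ we have $s=i$ and $s_\tau=1$. So for $k\le1$, uniformly on $0\le y<T$,

$$Rq^{-2}=\frac1{qs_\tau^2}=\frac1{2(T-y)}+O(1).$$

The exponent is then $-\frac14\nu\sigma^2\log\nu+O(\nu^{-3})$. ∎

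## 4. From one bounce to the next

Let $z\in\mathbb C$ and $c>0$ satisfy $a:=|z|+c<e^{-\nu/2}$. Consider the solution of energy $k=c^2$ that has $s=0$, $p>0$ and $w=\zeta^+(c)+z$ at $t=0$. We write $\delta$ for a first variation.

**Proposition 5.** There is a locally Lipschitz function $J(z,c)$ with the following properties.

(i) $J=|z|^2-c^2+O(\nu^{-3}|z|^2+a^{11/5})$, and $J-|z|^2+c^2$ has local Lipschitz constant $O(\varepsilon a)$.

(ii) If $J\le0$, then $p>0$ for all $t\ge0$, $s\to\infty$, and $\lim\dot X^2=-J(1+O(a^{3/5}))$.

(iii) If $J>0$, then $s$ reaches a maximum $\asymp J^{-1/2}$ and first returns to $0$, with $p<0$, at a time $t_r$. Write $w(t_r)=\overline{\zeta^+}+\hat z$. Then $\hat z$ is $C^1$ in $(z,c)$, and

$$t_r=\pi J^{-1/2}(1+O(\nu^{-3})),\qquad \hat z=e^{i\nu t_r}z\,(1+O(\nu^{-3})), \tag{10}$$

$$\delta\hat z=-\frac{i\pi\nu\,\hat z}{2J^{3/2}}\Big[\delta(|z|^2-c^2)+O(\varepsilon a)(|\delta z|+|\delta c|)\Big]. \tag{11}$$

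(iv) If $J>0$, $a<\frac12e^{-\nu/2}$ and $z\hat z$ is real and positive, then $\hat z=\bar z$.

*Proof.* Put $L=a^{-3/5}$. We keep $L$ fixed when varying the data, and we normalise $|\delta z|+|\delta c|=1$. Every fixed positive power of $a$ is smaller than every fixed power of $1/\nu$.

**Step 1: the region $0\le s\le L$.** Here $s\asymp\tau$, so $|w^+|\lesssim\sigma/(\nu q)$. Let $D=w-w^+$. As long as $|D|\lesssim a$, we have $p^2=1+O(\sigma^2+a^2L^2)$ and $|\partial_E\Theta|\lesssim\nu q$. By (3),

$$|D_s-i\Theta D|\lesssim\gamma|D|,\qquad|\delta w_s-i\Theta\,\delta w|\lesssim\gamma(|\delta w|+|\delta c|),\qquad\gamma=\nu q(|w^+|+a)^2.$$

Moreover $\int_0^L\gamma\,ds\lesssim\sigma^2/\nu+\nu a^2L^3\lesssim\nu^{-3}$.

Thus the solution reaches $s=L$ at a time $t_0\asymp L$, and $\int_0^L\Theta\,ds=\nu t_0$. Since $\delta w(0)=\delta z+O(\varepsilon)\delta c$, on the section $s=L$ we have

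$$w=e^{i\nu t_0}z(1+O(\nu^{-3}))+O(L^{-2}),\qquad\delta w=e^{i\nu t_0}\delta z+O(\varepsilon)(|\delta z|+|\delta c|). \tag{12}$$

In particular, on that section,

$$\delta E=-\delta(|z|^2-c^2)+O(\varepsilon a). \tag{13}$$

The estimate for $D$ can also be run from $s=L$ back to $s=0$.

**Step 2: averaging for large $s$.** Use $(s,p,w)$ as coordinates. Write $O_j$ for $s^{-j}$ times a function of $(1/s,p,w)$ whose $C^1$ norm on $s\ge1$, $|p|\le3$, $|w|\le1$ is bounded independently of $\varepsilon$.

Put $\alpha+i\beta=\sigma w/\nu$ and $\rho=p-\beta$. Then $\dot\beta=\nu\alpha$ and $\dot\alpha=-\nu\beta+O_2$. From (2),

$$\dot\rho=Es+\frac{\sigma^2s}{q^2}-\frac{2\nu\alpha}q,\qquad E=\frac{p^2-1}{s^2}+O_4,\qquad\dot E=\frac{2\nu\alpha p}{s^2}+O_4. \tag{14}$$

Let $G=2\rho\beta+\frac12(\beta^2-\alpha^2)$. Then $\dot G=2\nu\alpha p+2\beta(p^2-1)/s+O_2$. Hence

$$\frac d{dt}\Big(E-\frac G{s^2}\Big)=\frac\Pi{s^3}+O_4,$$
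$$\Pi=2pG-2\beta(p^2-1)=2\beta(\rho^2+1)+\rho(\beta^2-\alpha^2)-\beta(\alpha^2+\beta^2).$$

For fixed $\rho$, both $G$ and $\Pi$ have mean zero on each circle $|w|=\text{const}$. Define $\tilde G,\tilde\Pi$ by dividing the coefficient of $w^j\bar w^l$ by $i\nu(j-l)$. Since $\dot\rho=O_1$ and $\dot w=i\nu w+O_2$, their time derivatives are $G+O_1$ and $\Pi+O_1$. So the functions

$$S=s+\alpha/\nu,\qquad V=\rho-\tilde G/s,\qquad\mathcal E=E-G/s^2-\tilde\Pi/s^3$$

satisfy

$$\dot S=V+O_1,\qquad\dot V=\mathcal ES+O_2,\qquad\dot{\mathcal E}=O_4,\qquad\dot w=i\nu w+O_2. \tag{15}$$

The differences $S-s$, $V-p$ and $s^2(\mathcal E-E)$ are $O(|w|)$. Under $\mathcal R$, the function $V$ is odd and $\mathcal E$ is even.

**Step 3: the three possible motions.** For $s\ge L$, the inequality $p^2\ge0$ gives $|w|\le2/L$. So while $s\ge L$ and $|p|\le3$,

$$\dot S=V+O(1/L),\qquad S\dot V=V^2-1+O(1/L),\qquad \mathcal ES^2=V^2-1+O(1/L). \tag{16}$$

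The function $\tilde w=w-i\sigma\dot f/\nu$ satisfies $\dot{\tilde w}-i\nu\tilde w=-i\sigma\ddot f/\nu=O(L^{-1}s^{-2})$. Therefore

$$w(t)=e^{i\nu(t-t_0)}w(t_0)+O(L^{-2})\quad\text{as long as}\quad\int_{t_0}^tS^{-2}\lesssim1/L. \tag{17}$$

Initially $V$ is close to $1$. Let $t_*\le\infty$ be the first time after $t_0$ at which $V\in\{0,2\}$. There are three cases.

*Case A: $V$ stays in $(\frac12,2)$ forever.* Then $t_*=\infty$, $s\to\infty$, $\mathcal E\to0$ and $\dot X\to0$.

*Case B: $V$ reaches $2$ before $\frac12$.* This case is completed in Step 4.

*Case C: $V$ reaches $\frac12$ first, at a time $t_1$.* By (17), $|E(t_1)|\lesssim a^2$. By (2), $S(t_1)\gtrsim1/a\gg L$.

While $|V|\le\frac12$, (16) gives $S\dot V\le-\frac12$ and $|\dot S|\le1$, so $|d\log S/dV|\le2$. Thus $V$ decreases through $0$ to $-\frac12$ in time $O(S(t_1))$, with $S\asymp S(t_1)$ throughout. After that, (16) confines $V$ to $(-2,-\frac12]$. The solution therefore returns to $s=L$, at a time $t_2$.

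In every case $S\asymp L+t-t_0$ on the outward leg $t_0\le t\le t_*$. In Case C also $S\asymp L+t_2-t$ on the inward leg $t_*\le t\le t_2$. Hence $\int S^{-2}\lesssim1/L$ over these legs, and (17) holds on them.

Define
$$J=-\mathcal E(t_*),$$
with $J=0$ in Case A. This does not depend on $L$, because $V$ is close to $1$ for $1\le s\le L$ on the way out. By (16), $J<0$ in Case B and $J>0$ in Case C, with $|J|\asymp S(t_*)^{-2}$. On both legs,

$$\mathcal E=-J+O(S^{-3}),\qquad |J|S^2\lesssim1. \tag{18}$$

Equations (12) and (17), with $\mathcal E=c^2-|w|^2+O(aL^{-2})$, give the first formula of (i). In particular $|w|\asymp|z|\asymp a$ in Case C.

**Step 4: escape.** Consider Case B. By (2) and the exact first formula of (14), $\dot\rho=(p^2-1)s/q+O(s^{-2})$ with no restriction on $p$. So $\rho$ increases after $t_*$, and the solution escapes. For $F=(\rho^2-1)/q$,

$$\frac{d}{ds}\log F=\frac{2s}q\Big(\frac{p-1/p}{\rho-1/\rho}-1\Big)+O(s^{-2})=O\Big(\frac1{Ls\rho}+\frac1{s^2}\Big).$$

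As long as $F\ge F(t_*)/2$, we have $\rho\ge s\sqrt F\gtrsim s/s(t_*)$, so the right side has integral $O(1/L)$. By continuity this holds forever. Thus

$$\lim\dot X^2=\lim F=F(t_*)(1+O(1/L))=-J(1+O(1/L)).$$

Together with Case A, this proves (ii).

**Step 5: variations.** Shift time so that all neighbouring solutions cross $s=L$ at time $t_0$. Let $\xi=(\delta S,\delta V,\delta\mathcal E,\delta w)$ be the variation at fixed time, and put

$$\|\xi\|_t=\frac{|\delta S|+S|\delta V|+S^3|\delta\mathcal E|+S|\delta w|}{S(\min(t,t_*))^3}.$$

The variation of a term $O_j$ is $O(S^{-j})(|\delta S|/S+|\delta V|+|\delta w|)$. By (15) and (18), $\xi$ therefore solves

$$\delta\dot S=\delta V,\qquad\delta\dot V=-J\,\delta S+S\,\delta\mathcal E,\qquad\delta\dot{\mathcal E}=0,\qquad\delta\dot w=i\nu\,\delta w \tag{19}$$

up to an error of norm $O(S^{-2})\|\xi\|_t$.

The forward propagator of (19) is uniformly bounded in these norms. To see this, take $t'\le t$ on one leg and put $\bar S=\max_{[t',t]}S$. Then $t-t'\lesssim\bar S$ and $|J|\bar S^2\lesssim1$. By Gronwall's inequality,

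$$|\delta S|+\bar S|\delta V|+\bar S^3|\delta\mathcal E|+\bar S|\delta w|$$

grows by a bounded factor from $t'$ to $t$. On the outward leg $\bar S\asymp S(t)$, and on the inward leg $\bar S\asymp S(t')$. This gives the bound on each leg, and hence for their composition.

At $t_0$ we have $\delta s=0$, $|\delta w|\lesssim1$ and $|\delta E|\lesssim a$. By (2), $|\delta p|\lesssim aL^2$. Since $G$ and $\tilde\Pi$ vanish at $w=0$,

$$\delta\mathcal E(t_0)=\delta E(t_0)+O(L^{-2}),\qquad\|\xi\|_{t_0}\lesssim a.$$

Let $\xi^0$ be the exact solution of (19) with the same initial value. Duhamel's formula and $\int S^{-2}\lesssim1/L$ give

$$\|\xi\|_t\lesssim a,\qquad\|\xi-\xi^0\|_t\lesssim a/L. \tag{20}$$

Hence $\delta\mathcal E(t)=\delta E(t_0)+O(a^{6/5})$ on the whole outward leg.

If $t_*<\infty$, then $|\dot V(t_*)|\asymp1/S$. So $t_*$ is $C^1$ in the data, and $|\delta t_*|=|\delta V/\dot V|\lesssim aS^3$. It follows that $|\dot{\mathcal E}\,\delta t_*|\lesssim a/L$, and

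$$\delta J=-\delta E(t_0)+O(a^{6/5})=\delta(|z|^2-c^2)+O(\varepsilon a). \tag{21}$$

To include Case A, consider $J_n=-\mathcal E(\min(t_*,t_0+n))$. Locally, $J_n$ is a continuous selection from at most two $C^1$ functions, each of which satisfies (21) where it is selected. So $J_n-|z|^2+c^2$ is $O(\varepsilon a)$-Lipschitz on a small ball independent of $n$. Since $J_n\to J$ pointwise, (i) follows.

**Step 6: the return.** Consider Case C, and put $\kappa=\sqrt J\lesssim a$. By (15) and (18), $U=V+i\kappa S$ satisfies $\dot U=i\kappa U+O(S^{-2})$. Also $\operatorname{Im}U>0$, $U(t_0)=1+O(aL)$ and $U(t_2)=-1+O(aL)$. Hence

$$\kappa(t_2-t_0)=\pi+O(aL),\qquad\kappa S(t)=\sin\kappa(t-t_0)+O(aL). \tag{22}$$

Solving (19), and using (20)–(22),

$$\begin{aligned}\delta S(t_2)&=\delta\mathcal E(t_0)\int_{t_0}^{t_2}\frac{\sin\kappa(t_2-t)}\kappa S(t)\,dt+O\Big(\frac{aL^2}\kappa+\frac a{L\kappa^3}\Big)\\&=-\frac\pi{2\kappa^3}\big(\delta J+O(a^{6/5})\big).\end{aligned}$$

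Similarly $|\delta w(t_2)|\lesssim1+aL^{-2}\kappa^{-3}\lesssim a^{11/5}\kappa^{-3}$.

Since $p(t_2)=-1+O(aL)$, the variation $\delta t_2=-\delta s/p$ satisfies the same final formula as $\delta S(t_2)$. We also have $\dot w=i\nu w+O(L^{-2})$ and $|w|\asymp a$. So the variation of $w$ on the return section $s=L$ is

$$\delta w+\dot w\,\delta t_2=-\frac{i\pi\nu\,w(t_2)}{2\kappa^3}\big(\delta J+O(a^{6/5})\big). \tag{23}$$

Now apply $\mathcal R$ and run Step 1 backwards. The solution reaches $s=0$ after a further time $t_3\asymp L$, and the reversed solution starts there with parameter $\overline{\hat z}$. By (12),

$$\hat z=e^{i\nu t_3}w(t_2)(1+O(\nu^{-3})).$$

Also by (12), $\delta\hat z$ equals $e^{i\nu t_3}$ times (23), up to $O(\varepsilon)(1+\nu a^2\kappa^{-3})=O(\varepsilon\nu a^2\kappa^{-3})$. With (17), (21) and (22), this proves (10) and (11). The return is transversal, so $\hat z$ is $C^1$.

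Finally, the parities of $V$ and $\mathcal E$ give $J(\overline{\hat z},c)=J(z,c)$. If $z\hat z>0$, then $z$ and $\overline{\hat z}$ lie on one ray. By (i), $J$ is strictly monotone on the segment between them. They therefore coincide, which is (iv). ∎

**Iteration.** After a return, apply $\mathcal P$. This gives $p>0$ and $w=-\overline{\zeta^+}-\hat z=\zeta^--\hat z$. The successive bounces of the incoming solution are therefore described exactly by

$$z_1=\Delta(c),\qquad z_{j+1}=\Delta(c)-\hat z_j, \tag{24}$$

as long as Proposition 5 applies. The solution escapes at the first $j$ with $J(z_j,c)\le0$. By uniqueness of the outgoing solution, it is elastic exactly when this last $z_j$ is $0$.

## 5. Proof of Theorem 1

We have $\nu/c=8\omega/v$ and $1/c=4\sqrt\Lambda/v$. The argument of $\sinh$ in (5) is $\gtrsim\nu/(1+k)$, and replacing $\Lambda$ by $2$ changes it by $O(\nu\varepsilon^2/(1+k))$. Since $\coth y\le1+1/y$,

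$$\Delta_0=\pi\sigma\nu M(v)(1+O(\nu^{-3})).$$

Also $d=\sqrt{2\Lambda/\omega}\,\Delta$ and $\Lambda\sigma^2\nu^2=2\varepsilon(1+O(\varepsilon^2))$. Proposition 4 now gives (a).

For the rest, put $\Delta_*=\pi\sigma\nu e^{-\nu}$.

**The range $c\le\nu\Delta_*$.** Here Proposition 4 and (5) give

$$\Delta(c)=\Delta_*\big(1-\tfrac14\nu\sigma^2\log\nu+O(\nu^{-3})\big),\qquad\Delta'(c)=O(\varepsilon).$$

Let $\mathcal J(c)=J(\Delta(c),c)$. By Proposition 5(i), $\mathcal J$ is positive for $c\le\Delta_*/2$ and negative at $\nu\Delta_*$. Almost everywhere,

$$\mathcal J'(c)=-2c+O\big(\varepsilon(c+\Delta_*)\big).$$

So $\mathcal J$ has a unique zero $c_*$. Throughout this range,

$$\Delta(c)=c_*(1+O(\nu^{-3})),\qquad\mathcal J(c)=(c_*^2-c^2)(1+O(\varepsilon)). \tag{25}$$

Put $v_c=4\sqrt\Lambda\,c_*$. The expansion in (b) follows because $\frac12\nu\sigma^2\log\nu=\varrho/(4\sqrt2)+O(\varepsilon^{3/2})$.

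For $c<c_*$ the solution returns. For $c\ge c_*$ it escapes without a further bounce, and Proposition 5(i), (ii) and (25) give

$$c^2-\lim\dot X^2=\Delta^2(1+O(\nu^{-3})),\qquad\lim\dot X^2=(c^2-c_*^2)(1+O(\varepsilon)). \tag{26}$$

**The range $c\ge\nu\Delta_*$.** Here $\Delta\lesssim\sigma\nu e^{-\nu T}\lesssim c/\nu$. To check the last inequality, use $\nu T\ge\nu-1$ for $c\le\nu^{-1/2}$, $T\ge\pi/4$ for $\nu^{-1/2}\le c\le1$, and $\sigma\nu\lesssim1/\nu$ for $c\ge1$.

Continue the incoming solution to $\tau\ge0$ and put $D=w-w^+$, so that $D(0)=\Delta$. While $|D|\le2\Delta$, we have $R|w|^2\lesssim\gamma_2/\nu+\Delta^2/k\ll1$. Hence $p>0$, and (4) gives

$$\big|\partial_\tau|D|\big|\lesssim(\gamma_2+\nu Rm\Delta)|D|.$$

By (7) and (8), the coefficient has integral $O(\nu^{-3}+\sigma\Delta/c)=O(\nu^{-3})$. So the solution escapes monotonically, with $\lim|w|=\Delta(1+O(\nu^{-3}))$. This is the first formula of (26). The second holds because both sides equal $c^2(1+O(\nu^{-2}))$.

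Multiplying (26) by $16\Lambda$ gives (c), and (b) is complete. ∎

## 6. Proof of Theorem 2

**(a)** For $c<c_*$, let $\psi$ be the continuous branch of $\arg\hat z_1$ that is close to $\nu t_r$. Put $\vartheta=\varepsilon c_*/c$. By (10) and (11),

$$\psi=\frac{\pi\nu}{\sqrt{\mathcal J}}(1+O(\nu^{-3})),\qquad\frac{d}{dc}\log\hat z_1=\frac{i\pi\nu c}{\mathcal J^{3/2}}(1+O(\vartheta)). \tag{27}$$

Restrict to $c\ge C_1\varepsilon c_*$, with $C_1$ a large constant, so that $\vartheta$ is small. Then $\psi$ increases to $\infty$ as $c\uparrow c_*$, and

$$\frac{d\hat z_1}{d\psi}=i\hat z_1(1+O(\vartheta)),\qquad0<\frac{dc}{d\psi}\lesssim\nu c_*^2. \tag{28}$$

Let $v_0$ correspond to the first point of this range at which $\psi$ is an odd multiple $(2n_0-1)\pi$ of $\pi$. By (28), $v_0=O(\varepsilon v_c)$.

For $n\ge n_0$ define $c_n$ by $\psi(c_n)=2\pi n$. Proposition 5(iv) gives $\hat z_1=\Delta$ there. Thus $z_2=0$, and $v_n=4\sqrt\Lambda c_n$ is elastic.

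On the cell $|\phi|\le\pi$, where $\phi=\psi-2\pi n$, equations (24), (25) and (28) give

$$\frac{dz_2}{d\phi}=-ic_*(e^{i\phi}+O(\vartheta)),\qquad z_2=c_*\big(1-e^{i\phi}+O(\vartheta|\phi|)\big).$$

In particular $z_2$ has no other zero in the cell.

By Proposition 5(i), $J(z_2,c)<0$ where $|z_2|\le c/2$, and $J(z_2,c)>0$ where $|z_2|\ge1.1c$. The latter set includes $\pi/2\le|\phi|\le\pi$. On the remaining set $|z_2|+c\asymp c_*|\phi|$, and almost everywhere

$$\frac d{d\phi}J(z_2,c)=2c_*^2\big(\sin\phi+O(\vartheta|\phi|)\big).$$

This has the sign of $\phi$. So $\{J(z_2,c)\le0\}$ is one compact interval around $\phi=0$. At its endpoints $|z_2|=c(1+O(\nu^{-3}))$, that is,

$$|\phi|=2\arcsin\big(c_n/2c_*\big)(1+O(\vartheta)).$$

Since $n\gtrsim\nu/c_*$, (27) gives $\mathcal J=\frac{\nu^2}{4n^2}(1+O(\nu^{-3}))$ on the cell. By (25), $c_*^2-c_n^2=\frac{\nu^2}{4n^2}(1+O(\varepsilon))$. By (27), the window has $c$-length

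$$\frac{\nu^2}{2\pi n^3c_n}\arcsin\big(c_n/2c_*\big)(1+O(\vartheta)).$$

The stated formulas follow from $v=4\sqrt\Lambda c$ and $\Lambda\nu^2=4\omega^2$.

**(b)** Call a compact interval $I\subset(0,c_*)$ a *$j$-turn* if $N>j$ on $I$ and:

- $\psi_j=\arg\hat z_j$ is a $C^1$ coordinate on $I$, with range $[2\pi l,2\pi(l+1)]$ for some integer $l$;
- $0.9\le|\hat z_j|/c_*\le1.4$;
- $|d\hat z_j/d\psi_j-i\hat z_j|+|dc/d\psi_j|\le c_*/100$.

By (28), $[c_n,c_{n+1}]$ is a $1$-turn if $C_1$ is large enough.

*Every $j$-turn contains two disjoint $(j+1)$-turns.* On each half of the range of $\psi_j$, the ratio $|z_{j+1}|/c_*$ runs between a value below $0.5$ and a value above $1.8$. In each half choose a subinterval $I'$ on which its range is exactly $[1.2,1.3]$. The $\psi_j$-length of $I'$ is $\gtrsim1$.

On $I'$ we have $J(z_{j+1},c)\asymp c_*^2$, and the law of cosines gives $|\sin\psi_j|\ge0.8$. The derivative of $|z_{j+1}|^2-c^2$ with respect to $\psi_j$ differs from $2\Delta\operatorname{Im}\hat z_j$ by at most $0.1c_*^2$. So its modulus is at least $c_*^2$. By (11),

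$$\Big|\frac{d\psi_{j+1}}{d\psi_j}\Big|\gtrsim\frac\nu{c_*},\qquad\frac{d\hat z_{j+1}}{d\psi_{j+1}}=i\hat z_{j+1}(1+O(\varepsilon)).$$

Hence each $I'$ contains a $(j+1)$-turn.

Iterating gives a binary tree of nested intervals whose lengths tend to $0$. On the resulting Cantor set $N=\infty$, and $J(z_j,c)\asymp c_*^2$ for all $j\ge2$. By Proposition 5(iii), $X$ is bounded in forward time.

*Elastic velocities.* In a $j$-turn there is a point where $\operatorname{Re}\hat z_j=\Delta/2=\operatorname{Re}\zeta^-$. At bounce $j+1$ the state then has $s=0$ and $\operatorname{Re}w=0$, so it is fixed by the time reversal $\mathcal{PR}$. This solution is elastic, with $N=2j+1$.

On $I'$, the point $z_{j+1}$ stays in the upper or the lower half-plane, while $\arg\hat z_{j+1}$ varies by more than $4\pi$. So $z_{j+1}\hat z_{j+1}>0$ somewhere. By Proposition 5(iv), the state at bounce $j+2$ is then the $\mathcal R$-image of the state at bounce $j+1$. This solution is elastic, with $N=2j+2$.

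In both cases the last $z$ is $0$. The last $J$ is therefore strictly negative and the earlier ones are strictly positive, so $N$ is constant nearby. Letting $j=1,2,\dots$ gives every $N\ge3$. ∎

## 7. Proof of Theorem 3

Constants may now depend on $j$ and on the test functions. Put $x=c/c_*=v/v_c$ and $\psi_n=\arg\hat z_n\in\mathbb T$. Define

$$r_1=1,\qquad r_{n+1}=|1-r_ne^{i\psi_n}|.$$

By (10), (24) and (25), as long as the bounces occur,

$$|z_n|/c_*=r_n+O(\varepsilon),\qquad J(z_n,c)/c_*^2=r_n^2-x^2+O(\varepsilon). \tag{29}$$

Let $\mu_j$ be the image of Lebesgue measure on $\{x\in(0,1):N>j\}$ under $x\mapsto(x,\psi_1,\dots,\psi_j)$. Give $[0,1]\times\mathbb T^j$ its uniform probability measure.

**Claim.** As $\varepsilon\to0$, $\mu_j$ converges weakly to the restriction of that measure to $\{r_n>x\text{ for all }n\le j\}$.

This is trivial for $j=0$. Assume it for $j-1$. The set $\{r_j=x\}$ is null, so (29) shows that the marginal of $\mu_j$ in $(x,\psi_1,\dots,\psi_{j-1})$ has the required limit. That limit is carried by the open set

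$$\mathcal G=\{0<x<1,\quad r_n>x\ (n\le j),\quad\sin\psi_n\ne0\ (n<j)\}.$$

It therefore suffices to prove that

$$\int\chi(x,\psi_1,\dots,\psi_{j-1})\,e^{il\psi_j}\,dx\to0\qquad\text{for }\chi\in C_c^\infty(\mathcal G),\ l\in\mathbb Z\setminus\{0\}. \tag{30}$$

On the support of the integrand, $J(z_n,c)\gtrsim c_*^2$ for $n\le j$. By continuity of $J$, the integrand is thus a $C^1$ function of $x$ with compact support in the open set $\{N>j\}$.

Put $A=\pi\nu/c_*$ and

$$g_1=\frac{x}{(1-x^2)^{3/2}},\qquad g_{n+1}=-\frac{r_n\sin\psi_n}{(r_{n+1}^2-x^2)^{3/2}}\,g_n.$$

For $n\le j$ these functions are smooth and nonvanishing on $\mathcal G$. On the support,

$$\frac d{dx}\log\hat z_n=iA^n(g_n+O(\varepsilon)),\qquad n\le j. \tag{31}$$

For $n=1$ this is (27). If (31) holds for $n$, then (24) gives

$$\frac d{dx}(|z_{n+1}|^2-c^2)=2c_*^2A^n\big(g_nr_n\sin\psi_n+O(\varepsilon)\big),$$

and (11) gives (31) for $n+1$.

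Thus $\psi_j'=A^j(g_j+O(\varepsilon))$, while the total derivative of $\chi/g_j$ in $x$ is $O(A^{j-1})$. Integrating by parts,

$$\int\chi e^{il\psi_j}dx=A^{-j}\int\frac\chi{g_j}\,\psi_j'\,e^{il\psi_j}dx+O(\varepsilon)=O(A^{-1}+\varepsilon).$$

This proves (30), and hence the claim.

When the $\psi_n$ are independent and uniform, $(r_n)$ has the law of $(|Y_n|)$, by rotation invariance. By (29) and Proposition 5, given $N>j-1$, the event $N=j$ agrees with $r_j\le x$ outside $\{|r_j^2-x^2|\lesssim\varepsilon\}$. On that event

$$v_f^2/v_c^2=x^2-r_j^2+O(\varepsilon).$$

The claim for $j-1$ now gives the limit in Theorem 3. For $j=2$,

$$\mathbb P(\mathcal N=2)=\int_0^1\frac2\pi\arcsin\frac x2\,dx=\frac13-\frac{4-2\sqrt3}\pi.$$

Finally, the Chung–Fuchs theorem [8] says that a planar random walk with centred steps of finite variance returns to every neighbourhood of the origin almost surely. Hence $\sum_j\mathbb P(\mathcal N=j)=1$. For every fixed $j_0$, the lower limit of the proportion of escaping velocities is at least $\mathbb P(\mathcal N\le j_0)$. That proportion therefore tends to $1$. ∎
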